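\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\ot{\otimes}
\def\odc{\overline{dc}}
\def\tperm{\operatorname{perm}}

\begin{document}

\title[Limits of spectral obstructions]{Colliding points and the limits of spectral obstructions for the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Points of Strassen's asymptotic spectrum have recently been used to separate the permanent from the determinant. We bound what any spectral point can prove about the tensor of a graph. For a graph of bounded degree with $d$ vertices and wires of dimension $N$, every spectral point is almost as large at some tensor of the same format and of determinantal complexity $N^{O(\sqrt d)}$. The exponent $\sqrt d$ is optimal. In large degree, spectral points that separate by a sufficiently large power of $d!$ yield only quasi-polynomial lower bounds. For Euclidean spectral points we treat all tensors and find the exact exponent. The proofs rest on an inequality for the orders of vanishing of correlation functions on the line.
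\end{abstract}
\maketitle

\section{Introduction}

The determinantal complexity $dc(P)$ of a complex polynomial $P$ is the least size of a matrix of affine linear forms with determinant $P$. Allowing limits gives the border version $\odc(P)$. Valiant \cite{Val} conjectured that $dc(\tperm_m)$ is not polynomially bounded, and Mulmuley and Sohoni \cite{MS} made the same conjecture for $\odc(\tperm_m)$. For many years the best lower bounds were $m^2/2$, due to Mignon and Ressayre \cite{MR} for $dc$ and to Landsberg, Manivel and Ressayre \cite{LMR} for $\odc$. A cubic bound appeared in September 2026 \cite{Cubic}. In November, preprints of Anthropic and OpenAI gave superpolynomial bounds, the strongest being $m^{\Omega(\log m/(\log\log m)^2)}$; see \cite[\S1]{Raz} and, for the border statement, \cite[\S5]{Null}. It remains open whether the permanent has quasi-polynomial determinantal complexity.

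One route to the new bounds uses the Euclidean points of the asymptotic spectrum of tensors constructed in \cite{Euc}. It is natural to ask whether other spectral points, or better estimates for these ones, lead to much stronger bounds. This paper gives negative answers.

A tensor of \emph{format $N$} is an element $T\in(\CC^N)^{\ot J}$, where $J$ is a finite set of indices. A \emph{spectral point} \cite{Str} is a nonnegative function $F$ on tensors indexed by $J$, with factors of any dimensions, that is additive under direct sums, multiplicative under Kronecker products, nonincreasing under linear maps on the factors, and equal to $1$ on tensors of rank one. In particular $F(S+S')\le F(S)+F(S')$.

Split $J$ into $d\ge2$ groups $J_1,\dots,J_d$. Then $T$ defines the polynomial
$$P_T=\sum T(a_1,\dots,a_d)\,x^1_{a_1}\cdots x^d_{a_d},\qquad a_v\in[N]^{J_v}.$$
The \emph{margin} of $F$ at $T$ against size $n$ is the ratio
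$$F(T)\,/\,\sup\{F(A)\mid A\in(\CC^N)^{\ot J},\ dc(P_A)\le n\}.$$
A margin greater than $1$ proves that $dc(P_T)>n$.

Let $G$ be a loopless multigraph on $[d]$, without isolated vertices, whose edges are partitioned into $r$ matchings. Let $J$ be its set of half-edges, grouped by vertex. For $N\ge2$, the tensor $T_G$ of format $N$ is the product, over the edges of $G$, of the \emph{wires} $\sum_{a=1}^Ne_a\ot e_a$. By Valiant's completeness theorem, $P_{T_G}$ is a projection of a permanent of size $(dN^r)^{O(1)}$. For suitable cubic graphs, with $d$ fixed and $N$ large, a Euclidean spectral point has margin $N^{\eta}$ at $T_G$ against size $N^{\sqrt d/20}$, where $\eta=\eta(d)>0$. We recall this argument in Proposition \ref{lower}. It already shows that the permanent is not of polynomial determinantal complexity.

Our main result is that no choice of graph or of spectral point improves the order of this exponent. Logarithms are to base two, and
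$$\rho_d=\frac{d}{2\sqrt{d-1}}.$$

\begin{theorem}\label{main}
For every $G$, every $N$ and every spectral point $F$, there is a tensor $A$ of the same format as $T_G$ such that
$$dc(P_A)\le d\,N^{(1+o(1))r\rho_d},\qquad F(T_G)\le (d\log N)^{O(rd)}F(A).$$
Here $o(1)\to0$ as $N\to\infty$, uniformly in $G$ and $F$, and the implied constant is absolute.
\end{theorem}

Thus for a fixed graph, beyond size $N^{r\rho_d+o(1)}$ all margins are polylogarithmic in $N$. The condition on the format is the essential point, since the lower bound argument depends on the precise exponent of the dimension of each factor.

The multilinear part of a determinant is a sum of $d!$ products of traces, and the lower bound argument loses a factor $d!$ in passing from the terms to their sum. In large degree one would therefore look for spectral points whose margin comfortably exceeds $d!$. Such points cannot take one past quasi-polynomial bounds.

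\begin{theorem}\label{quasi}
For every $G$, every $N$ and every spectral point $F$, there is a tensor $A$ of the same format as $T_G$ such that
$$dc(P_A)\le 2^{O(r\log^3N\log d)},\qquad F(T_G)\le (d\log N)^{O(rd)}F(A).$$
\end{theorem}

For $d\ge\log N$ the factor in the second inequality is $(d!)^{O(r)}$.

For the Euclidean spectral points we can replace $T_G$ by an arbitrary tensor. Up to a positive factor, their logarithms are the \emph{prices} $H(T;y)$, where $y$ places the indices in a Euclidean space (see \S\ref{pricing}). Define the \emph{width} of a tensor as the minimum, over all orderings of the $d$ groups, of the largest rank of a flattening that separates the first $k$ groups from the others. If $A$ has width $w$, then $P_A$ is a product of $d$ matrices of linear forms with at most $w$ rows and columns \cite{Nis}. Hence $dc(P_A)\le dw$ by \cite{Val}.

\begin{theorem}\label{eucl}
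Fix $d$ groups of at most $r$ indices each, and a placement $y$. As $N\to\infty$, there are tensors $A$ of format $N$ and width at most $N^{r\rho_d+o(1)}$ such that
$$H(T;y)\le H(A;y)+o(\log N)$$
for all tensors $T$ of format $N$. For even $d$, the exponent $r\rho_d$ cannot be lowered.
\end{theorem}

These are barrier theorems, in the spirit of those for occurrence obstructions \cite{BIP} and for rank methods \cite{EGOW}. They do not improve the lower bound for the permanent. They do not exclude margins smaller than those stated, and they leave open the case where the tensor and the spectral point are both arbitrary. Nor do they bound $dc(P_{T_G})$ from above. For comparison, the actual contraction algorithm of \cite{ETH} saves a factor $\sqrt{\log s}$ in the exponent for a network with $s$ binary wires, whereas the saving in Theorem \ref{main} is a factor $\sqrt d$.

The proofs place the tensor of a matching in a family parametrized by $d$ points on a line. When several points collide, the rank across the resulting cluster is at most the number of partitions of an integer $Q$, the \emph{level} of the cluster. A count of zeros and poles shows that levels at most add on average, and the square root comes from the growth of the partition function. The family is the classical one of free boson correlation functions \cite{Kac}. The count is the computation with a moving point used by Keel and McKernan \cite{KM} for effective divisors on $\overline M_{0,d}$. We prove what we need of both in \S2.

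\section{Correlation functions and collisions}

\subsection{Wick's formula}

Let $\cF=\CC[x_1,x_2,\dots]$, graded by $\deg x_a=a$. The dimension of $\cF_Q$ is the number $p(Q)$ of partitions of $Q$. With $\kappa=\pi\sqrt{2/3}\,\log e$, one has \cite[Ch.~14]{Apo}
\begin{equation}\label{HR}
\log p(Q)\le\kappa\sqrt Q,\qquad \log p(Q)\sim\kappa\sqrt Q\quad(Q\to\infty).
\end{equation}
For $a,b\ge1$ put
$$g_{ab}(z,w)=\frac{\partial_z^{a-1}\partial_w^{b-1}(z-w)^{-2}}{(a-1)!\,(b-1)!}
=\frac{(-1)^{a-1}c_{ab}}{(z-w)^{a+b}},\qquad c_{ab}=\frac{(a+b-1)!}{(a-1)!\,(b-1)!}.$$
Note that $g_{ab}(z,w)=g_{ba}(w,z)$.

Let $f_1,\dots,f_d$ be monomials. Consider all ways of arranging their factors in pairs, counting repeated factors as distinct, so that no two factors of the same $f_i$ are paired. A pair made of a factor $x_a$ of $f_i$ and a factor $x_b$ of $f_j$ has value $g_{ab}(z_i,z_j)$. The \emph{correlation function} $\langle f_1(z_1)\cdots f_d(z_d)\rangle$ is the sum, over these pairings, of the product of the values of the pairs. It equals $1$ if all $f_i=1$. We extend it multilinearly.

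\begin{lemma}\label{ope}
There are bilinear maps $*_Q:\cF_\alpha\times\cF_\beta\to\cF_Q$, for $Q\ge0$, such that, as Laurent series in $t$,
$$\langle f(z)f'(z+t)f_3(z_3)\cdots\rangle=\sum_{Q\ge0}t^{Q-\alpha-\beta}\,\langle (f*_Qf')(z)f_3(z_3)\cdots\rangle .$$
\end{lemma}

\begin{proof}
Take monomials, and sort the pairings according to the pairs that join $f$ to $f'$. Such a pair $(x_a,x_b)$ contributes a constant times $t^{-a-b}$. Every other factor $x_b$ of $f'$ is paired with a factor of some $f_j$, $j\ge3$. By Taylor's formula,
$$g_{be}(z+t,z_j)=\sum_{c\ge b}\binom{c-1}{b-1}t^{c-b}g_{ce}(z,z_j),$$
so this factor may be replaced by $\sum_c\binom{c-1}{b-1}t^{c-b}x_c$, placed at $z$. Each monomial of degree $Q$ obtained at $z$ in this way carries the power $t^{Q-\alpha-\beta}$.
\end{proof}

Let $\Lambda$ be the derivation $\sum_{a\ge2}a\,x_{a-1}\partial/\partial x_a$, and let $K_h=\cF_h\cap\ker\Lambda$.

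\begin{lemma}\label{ward}
If $f_i\in K_{h_i}$, then $\sigma=\langle f_1(z_1)\cdots f_d(z_d)\rangle$ satisfies
\begin{equation}\label{W}
\sum_i\big(z_i^2\partial_{z_i}+2h_iz_i\big)\sigma=0.
\end{equation}
Moreover, the bilinear form $B(f,f')=f*_0f'$ is symmetric and nondegenerate on $K_h$.
\end{lemma}

\begin{proof}
One checks that $(z^2\partial_z+2z+w^2\partial_w+2w)(z-w)^{-2}=0$. Differentiating gives
$$(z^2\partial_z+2az+w^2\partial_w+2bw)g_{ab}+a\,g_{a-1,b}+b\,g_{a,b-1}=0,$$
where $g_{0b}=g_{a0}=0$. By the Leibniz rule, for any $f_i\in\cF_{h_i}$ the left side of \eqref{W} is $-\sum_i\langle\cdots(\Lambda f_i)(z_i)\cdots\rangle$. This proves the first assertion.

On $\cF_h$ we have $B(f,f')=\langle f(0)f'(1)\rangle$. Monomials with different numbers of factors are orthogonal, and
$$B(x_{a_1}\cdots x_{a_k},\,x_{b_1}\cdots x_{b_k})=(-1)^{h-k}\tperm(c_{a_ib_j}).$$
The matrix $(c_{ab})$ is the Gram matrix of the functions $u^{a-1}/(a-1)!$ for the measure $ue^{-u}du$ on $(0,\infty)$. The permanent is the induced scalar product on the $k$-th symmetric power. So $B$ is symmetric, and it is definite on the real span of the monomials of $\cF_h$ with $k$ factors. Since $\Lambda$ is real and preserves the number of factors, $B$ is nondegenerate on its kernel.
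\end{proof}

The dimension of $K_h$ is at least $p(h)-p(h-1)$, the number of partitions of $h$ with no part $1$. This number is nondecreasing for $h\ge1$, so it is at least $p(h)/(h+1)$ for $h\ge2$. Let $h(N)$ be the least $h$ with $\dim K_h\ge N$. Then $h(1)=0$, $h(N)\ge2$ for $N\ge2$, and \eqref{HR} gives
\begin{equation}\label{hN}
\kappa\sqrt{h(N)}=(1+o(1))\log N.
\end{equation}

\subsection{Orders of vanishing along the diagonals}

Say that a nonzero rational function $\sigma(z_1,\dots,z_d)$ has \emph{levels} $h_1,\dots,h_d$ if its poles lie on the diagonals $z_i=z_j$ and it satisfies \eqref{W}. For $j\ne1$, set $z_j=z_1+t$, and define an integer $Q_j$ and a nonzero function $\sigma_j$ of the remaining variables by
$$\sigma=t^{Q_j-h_1-h_j}\big(\sigma_j+O(t)\big).$$

\begin{lemma}\label{count}
The function $\sigma_j$ has level $Q_j$ at $z_1$ and level $h_i$ at $z_i$ for $i\ne1,j$. Moreover,
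$$\sum_{j\ne1}(Q_j-h_1-h_j)\le-2h_1.$$
\end{lemma}

\begin{proof}
The poles of $\sigma_j$ lie on diagonals. In the coordinates $z_1,t$, the terms of \eqref{W} with indices $1$ and $j$ become
$$z_1^2\partial_{z_1}+(2z_1t+t^2)\partial_t+2(h_1+h_j)z_1+2h_jt.$$
The lowest power of $t$ gives the first assertion.

Now view $\sigma$ as a rational function of $z_1$ over $\CC(z_2,\dots,z_d)$, with leading term $cz_1^e$ at infinity. The coefficient of $z_1^{e+1}$ in \eqref{W} is $(e+2h_1)c$, so $e=-2h_1$. On the other hand, $e$ is the sum of the orders of $\sigma$ at all finite points over the algebraic closure. The order at $z_j$ is $Q_j-h_1-h_j$, and the other orders are nonnegative.
\end{proof}

\subsection{Tensors attached to collisions}\label{coll}

Let $V$ be a set of $d$ points and let $h\ge1$. For $v\in V$ choose $0\le h_v\le h$ and a subspace $U_v\subset K_{h_v}$ with a $B$-orthonormal basis. The correlation function defines a tensor $\Phi(z)\in\bigotimes_vU_v^*$ depending on $z=(z_v)$. Let $\cT$ be the linear span of its values.

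The entries of $\Phi$ have poles of order at most $2h$ along each diagonal, and they stay bounded when one variable tends to infinity. After multiplication by $\prod_{v<w}(z_v-z_w)^{2h}$, they become polynomials of degree at most $2h(d-1)$ in each variable. Hence
$$\dim\cT\le D:=(2dh)^d.$$
Every iterated Laurent coefficient of $\Phi$ takes its values in $\cT$, because a linear form that kills $\Phi$ kills these coefficients.

Suppose that $M$ is a matching on $V$, that $U_v=U_w$ with the same basis for each edge $vw$ of $M$, and that $U_v=K_0=\CC$ at unmatched points. Take the term $Q=0$ of Lemma \ref{ope} for each edge in turn. This shows that
\begin{equation}\label{TM}
T_M:=\bigotimes_{vw\in M}B|_{U_v\times U_w}\ \in\ \cT.
\end{equation}
In the chosen bases, $T_M$ is a product of wires.

A \emph{collision sequence} starts with the partition of $V$ into singletons and merges two blocks at each step. We call the blocks \emph{clusters}. The sequence is \emph{complete} if it ends with a single cluster.

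\begin{lemma}\label{key}
Let $F:\cT\to\RR_{\ge0}$ satisfy $F(0)=0$, $F(S+S')\le F(S)+F(S')$, and $F(\lambda S)=F(S)$ for $\lambda\ne0$. Let $T\in\cT$ with $F(T)>0$. Then each cluster $C$ of each collision sequence can be given an integer level $Q_C\ge0$, depending only on the steps up to the creation of $C$, with $Q_{\{v\}}=h_v$ and the following properties.
\begin{enumerate}
\item At any stage and for any cluster $C$,
$$\sum_{C'\ne C}(Q_{C\cup C'}-Q_C-Q_{C'})\le-2Q_C,$$
where $Q_{C\cup C'}$ is the level obtained if $C$ and $C'$ are merged next.
\item Each complete sequence yields a tensor $A\in\cT$ with $F(A)\ge F(T)/D$. At every stage of this sequence, the multilinear form $A$ factors through $\bigotimes_C\mu_C$, for some linear maps $\mu_C:\bigotimes_{v\in C}U_v\to\cF_{Q_C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cT_0$ be the span of the $S\in\cT$ with $F(S)<F(T)/D$. Each element of $\cT_0$ is a linear combination of at most $D$ of these, so $T\notin\cT_0$. Choose a linear form $\varphi$ that vanishes on $\cT_0$ but not at $T$. Then $\sigma=\varphi(\Phi)$ is not zero, and it has levels $(h_v)$ by Lemma \ref{ward}.

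Follow a collision sequence, keeping one variable $z_C$ for each cluster. At each step replace $\sigma$ by its leading coefficient along the corresponding diagonal. Lemma \ref{count} defines the level of the new cluster and gives (1).

At the same time replace $\Phi$ by its coefficient of the same power of $t$. The relation $\sigma=\varphi(\Phi)\ne0$ is preserved. By Lemma \ref{ope} and induction, the levels are nonnegative and the current tensor has the form
$$(f_v)\longmapsto\Big\langle\prod_C\mu_C\big(\textstyle\bigotimes_{v\in C}f_v\big)(z_C)\Big\rangle,
\qquad \mu_{C\cup C'}=\mu_C*_{Q_{C\cup C'}}\mu_{C'}.$$
A correlation function at a single point is constant. So a complete sequence ends with a constant tensor $A\in\cT$, which factors as required. Since $\varphi(A)\ne0$, we have $A\notin\cT_0$, and thus $F(A)\ge F(T)/D$.
\end{proof}

By (2) and \eqref{HR}, the flattening of $A$ between a cluster $C$ and its complement has rank at most $2^{\kappa\sqrt{Q_C}}$.

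\section{The tensor of a graph}

\subsection{Statement of the main result}

Let $G$ be the union of the matchings $M_1,\dots,M_r$. Put $h=h(N)$ and $D=(2dh)^d$. By \eqref{hN}, $h=O(\log^2N)$, and Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{precise}
There is a set $\mathcal A$ of at most $d!\,(rdh+1)^{rd}$ tensors of the same format as $T_G$, each of width at most $2^{\kappa r\rho_d\sqrt h}$, such that for every spectral point $F$,
$$F(T_G)\le D^r\max_{A\in\mathcal A}F(A).$$
\end{theorem}

\subsection{Consequences regarding asymptotic restrictions}

A tensor $T$ is an \emph{asymptotic restriction} of $S$ if its $k$-th Kronecker power is obtained, by linear maps on the factors, from a direct sum of $2^{o(k)}$ copies of the $k$-th Kronecker power of $S$. By Strassen's duality theorem \cite{Str}, this holds if and only if $F(T)\le F(S)$ for all spectral points $F$.

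\begin{corollary}
For fixed $G$ and $N\to\infty$, the tensor $T_G$ is an asymptotic restriction of a tensor $S$ of format $N^{1+o(1)}$ with $dc(P_S)\le N^{r\rho_d+o(1)}$.
\end{corollary}

\begin{proof}
Let $S$ be the direct sum of $D^r$ copies of each member of $\mathcal A$. There are $N^{o(1)}$ summands. Placing their matrix products in parallel writes $P_S$ as a product of $d$ matrices of size $N^{r\rho_d+o(1)}$.
\end{proof}

\subsection{A common order for all the matchings}\label{common}

We prove Theorem \ref{precise}. Fix a subspace $U\subset K_h$ with a $B$-orthonormal basis of $N$ elements. For each $i$, apply \S\ref{coll} with $V=[d]$, taking $U_v=U$ if $M_i$ covers $v$ and $U_v=K_0$ otherwise. We obtain a space $\cT^i$ of tensors on the half-edges of $M_i$. It contains $T_{M_i}$ by \eqref{TM}.

Regard its elements as tensors indexed by $J$, with a factor $\CC$ at the other half-edges. Then a spectral point $F$ satisfies the hypotheses of Lemma \ref{key} on each $\cT^i$, and
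$$F(S^1\ot\cdots\ot S^r)=\prod_iF(S^i)\qquad(S^i\in\cT^i).$$
Apply that lemma to each $T_{M_i}$, and call the levels $Q^i_C$. Every complete collision sequence gives tensors $A^1,\dots,A^r$. Their product $A=A^1\ot\cdots\ot A^r$ has the format of $T_G$, and
\begin{equation}\label{FA}
F(T_G)\le D^rF(A).
\end{equation}
It remains to choose the sequence. Write $Q_C=\sum_iQ_C^i$. These total levels also satisfy Lemma \ref{key}(1), and singletons have total level at most $rh$.

We grow one cluster, adding a point at each step. Suppose it is $C$, with $k\le d-2$ points. By Lemma \ref{key}(1), one of the $d-k$ other points $v$ satisfies
$$Q_{C\cup\{v\}}\le\Big(1-\frac2{d-k}\Big)Q_C+rh.$$
Add that point. Since $k(d-k-2)+d-1=(k+1)(d-k-1)$, induction gives
\begin{equation}\label{rec}
Q_C\le rh\,\frac{k(d-k)}{d-1}\le rh\rho_d^2\qquad(1\le k=|C|\le d-1).
\end{equation}
By the Cauchy--Schwarz inequality, the logarithm of the rank of $A$ across $C$ is at most
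$$\kappa\sum_i\sqrt{Q_C^i}\le\kappa\sqrt{rQ_C}\le\kappa r\rho_d\sqrt h.$$
This bounds the width. Finally, $A$ is determined by the order of the points and by the levels $Q^i_C$. The levels of the proper clusters lie between $0$ and $rdh$, and the last levels are zero because $A\ne0$. Let $\mathcal A$ be the set of all tensors that arise as $F$ varies. \qed

\subsection{Large degree}

We prove Theorem \ref{quasi}. Let $t=\lceil h\ln(4d)\rceil$. We shall find a tensor $A'$ that is a product of tensors on disjoint sets of at most $t$ groups each, with
\begin{equation}\label{goal}
F(T_G)\le D^r\,2^{2\kappa rd}F(A').
\end{equation}
Such a tensor has width at most $N^{rt}$, and the theorem follows.

If $d\le2h$, then $d\le t$ and we take $A'=T_G$. Otherwise put $b=\lceil d/h\rceil+1$, so that $b\le2d/h\le d$. Keep the notation of \S\ref{common}. Merge a uniformly random pair of clusters at each step, until $b$ clusters remain.

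Sum Lemma \ref{key}(1) over $C$. It shows that the expected change of $\sum_CQ_C$ at each step is nonpositive. This sum is nonnegative and starts at most at $rdh$. By Markov's inequality, it ends at most at $2rdh$ with probability at least $1/2$.

By Kingman's description of this process \cite[Theorem~1]{Kin}, the sizes of the final clusters, listed in random order, form a uniformly random composition of $d$ into $b$ positive parts. A given part exceeds $t$ with probability zero if $t>d-b$, and otherwise with probability
$$\binom{d-t-1}{b-1}\Big/\binom{d-1}{b-1}\le e^{-t(b-1)/d}\le e^{-t/h}\le\frac1{4d}.$$
So all sizes are at most $t$ with probability at least $3/4$.

Choose a sequence with both properties, complete it arbitrarily, and let $A$ be the resulting tensor. Expand it in bases of the spaces $\cF_{Q_C^i}$, for the $b$ clusters $C$. By Lemma \ref{key}(2), $A$ is a sum of $\prod_{i,C}p(Q^i_C)$ tensors, each a product over these clusters. The logarithm of their number is at most
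$$\kappa\sum_{i,C}\sqrt{Q^i_C}\le\kappa\sqrt{rb\cdot2rdh}\le2\kappa rd.$$
By \eqref{FA} and subadditivity, one of them satisfies \eqref{goal}. \qed

\section{Euclidean prices}

\subsection{The pricing theorem}\label{pricing}

We use \cite[Theorem~1.1]{Euc} in the form stated in \cite[\S4.3]{Raz}. Let $E$ be a Euclidean space. A \emph{placement} of a tensor indexed by $J$ is a map $y:J\to E$. There is a function $H(T;y)$ with the following property. For each finite $Y\subset E$ with at least two points, there is a spectral point $F_Y$ for tensors indexed by $Y$ such that
$$H(T;y)=\delta(Y)\log F_Y(T)\qquad\text{whenever }y(J)\subset Y.$$
Here factors placed at the same point are merged, and unused points carry the factor $\CC$. The number $\delta(Y)>0$ is the mean width of $Y$, normalized by $\delta(\{a,b\})=|a-b|$. For a fixed format and placement, the sublevel sets of $H$ are Zariski closed \cite[Theorem~2]{Raz}.

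Prices add under products and do not increase under linear maps at a point. A nonzero tensor placed at one point has price $0$. A matrix of rank $R$ placed at $a$ and $b$ has price $|a-b|\log R$. The price of a sum of $k$ tensors exceeds the largest of their prices by at most $\delta(Y)\log k$. By contraction with a wire, moving a factor of dimension $N$ from $a$ to $b$ changes the price by at most $|a-b|\log N$.

Write $L=\log N$, and $u_I=\sum_{j\in I}u_j$ for a family of vectors $u_j$. The next lemma is a form of OpenAI's wire estimate, as presented in \cite[\S5.3]{Raz}.

\begin{lemma}\label{cut}
Let $c\in E$, $R>0$, and $u_j\in E$ with $|u_j|\le1$ for $j\in J$. Place $j$ at $y_j=c+Ru_j/|u_j|$, or at $c$ if $u_j=0$. Suppose that the $j$-th factor of $S$ has dimension at most $N^{|u_j|}$, and that $S$ has rank at most $N^\rho$ across $I\subset J$. Then
$$H(S;y)\le RL\Big(\sum_j|u_j|-\frac{\max(|u_I|-\rho,0)^2}{2|J|}\Big).$$
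\end{lemma}

\begin{proof}
Let $e$ be a unit vector with $u_I=|u_I|e$, and let $\varepsilon\ge0$. Place the indices of $I$ at $c+\varepsilon e$ and the others at $c$. The price is then at most $\varepsilon\rho L$. Move each index to $y_j$. For $u_j\ne0$ we have
$$|y_j-c-\varepsilon e|\le R-\varepsilon\frac{\langle u_j,e\rangle}{|u_j|}+\frac{\varepsilon^2}{2R}.$$
Hence $H(S;y)/L\le R\sum_j|u_j|-\varepsilon(|u_I|-\rho)+\varepsilon^2|J|/2R$. Take $\varepsilon=R\max(|u_I|-\rho,0)/|J|$.
\end{proof}

\subsection{The square root is attained}

The next proposition is a variant of the known lower bound argument. We include it to show that the exponent in Theorem \ref{main} has the right order.

\begin{proposition}\label{lower}
For each even $d$ there are a union $G$ of three perfect matchings on $[d]$, a spectral point $F$ and $\eta>0$ with the following property. For large $N$, every tensor $A$ of the format of $T_G$ with $\odc(P_A)\le N^{\sqrt d/20}$ satisfies $F(T_G)\ge N^\eta F(A)$.
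\end{proposition}

\begin{proof}
By \cite{MSS}, there is a cubic bipartite multigraph $G$ on $d$ vertices with second eigenvalue at most $2\sqrt2$. It is a union of three perfect matchings. Each bisection cuts at least $(3-2\sqrt2)d/4>d/25$ edges. Give each edge its own vector of an orthonormal basis, and place its two half-edges at this vector and its opposite. Let $Y$ be the set of these points. Then $H(T_G;y)=3dL$. If $u_j=y_j$ and $I$ is a union of $d/2$ groups, then $|u_I|\ge\sqrt d/5$.

Let $X_v$ be an $n\times n$ matrix of linear forms in the $v$-th group of variables, where $n\le N^{\sqrt d/20}$. The multilinear part of $\det(1+\sum_vX_v)$ is
$$\sum_{\tau\in\mathfrak S_d}\operatorname{sgn}(\tau)\prod_{\text{cycles }(v_1\cdots v_k)\text{ of }\tau}\operatorname{tr}(X_{v_1}\cdots X_{v_k}).$$
List the cycles of $\tau$ one after another and cut the list in the middle. At most one cycle is split, so the corresponding term has rank at most $n^2\le N^{\sqrt d/10}$ across this bisection. By Lemma \ref{cut}, with $|J|=3d$, the sum has price at most
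$$\Big(3d-\frac1{600}\Big)L+\delta(Y)\log d!.$$
Affine matrices with invertible constant term are dense, and sublevel sets are closed. So the same bound holds for $A$. Take $F=F_Y$.
\end{proof}

\subsection{Tensors of maximal price}

We prove Theorem \ref{eucl}. Let $c$ minimize $\sum_j|y_j-c|$, and let $\gamma$ be the minimum. Moving all indices to $c$ shows that $H(T;y)\le\gamma L$ for every $T$ of format $N$. So it suffices to find $A$ of the stated width with $H(A;y)\ge\gamma L-o(L)$. We may assume $\gamma>0$.

Since $c$ is a minimum, there are vectors $u_j$ with
$$|u_j|\le1,\qquad\sum_{j\in J}u_j=0,\qquad y_j-c=|y_j-c|\,u_j.$$
Let $J'$ be a second copy of $J$, put $\hat J=J\sqcup J'$, and set $u_{j'}=-u_j$. Fix $R>\max_j|y_j-c|$, and let $\hat y$ be the placement of $\hat J$ in Lemma \ref{cut}. Put $N_j=\lfloor N^{|u_j|}\rfloor$ and $h_j=h(N_j)$, and let $\ell=R\sum_{j\in J}|u_j|$.

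Apply \S\ref{coll} with $V=\hat J$, spaces $U_j=U_{j'}\subset K_{h_j}$ of dimension $N_j$, and the matching $M$ that joins $j$ to $j'$. Then $H(T_M;\hat y)=2\ell L+o(L)$ and $\log D=o(L)$. Apply Lemma \ref{key} to $T_M$ and $F_Y$, with $Y=\hat y(\hat J)$. Every complete collision sequence yields a tensor $\hat A$ with
\begin{equation}\label{tight}
H(\hat A;\hat y)\ge2\ell L-o(L).
\end{equation}

\begin{lemma}\label{levels}
If a cluster $C\subset\hat J$ is grown one point at a time, in any order, then
$$\kappa^2Q_C=\big(|u_C|^2+o(1)\big)L^2.$$
\end{lemma}

\begin{proof}
Complete the sequence. The resulting tensor has rank at most $2^{\kappa\sqrt{Q_C}}$ across $C$. Comparing \eqref{tight} with Lemma \ref{cut} gives $\kappa\sqrt{Q_C}\ge(|u_C|-o(1))L$. This is the lower estimate.

For the upper estimate we use induction on $|C|$. Singletons are covered by \eqref{hN}. Suppose the lemma holds for $C$, and let $m=|\hat J\setminus C|$. Lemma \ref{key}(1) gives
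$$\sum_{j\notin C}Q_{C\cup\{j\}}\le(m-2)Q_C+\sum_{j\notin C}h_j.$$
Since $\sum_{j\notin C}u_j=-u_C$, we also have
\begin{equation}\label{pyth}
\sum_{j\notin C}|u_C+u_j|^2=(m-2)|u_C|^2+\sum_{j\notin C}|u_j|^2.
\end{equation}
Thus the numbers $\kappa^2Q_{C\cup\{j\}}/L^2-|u_C+u_j|^2$ have sum at most $o(1)$. Each is at least $-o(1)$, so each tends to zero.
\end{proof}

The vectors $u_{J_1},\dots,u_{J_d}$ have norm at most $r$ and sum zero, so they satisfy the identity \eqref{pyth} as well. The induction that proved \eqref{rec} orders them so that all partial sums have norm at most $r\rho_d$. Grow a cluster through the groups of $J$ in this order, and then through $J'$. Let $\hat A$ be the resulting tensor. By Lemma \ref{levels}, its rank after each group is at most $N^{r\rho_d+o(1)}$. Since $u_J=0$, its rank between $J$ and $J'$ is $N^{o(1)}$.

Write $\hat A=\sum_iA_i\ot A_i'$ with the least possible number of terms, where $A_i$ is indexed by $J$ and $A_i'$ by $J'$. Each $A_i$ is a contraction of $\hat A$ along $J'$, so it has width at most $N^{r\rho_d+o(1)}$. Moving the indices of $J'$ to $c$ gives $H(A_i';\hat y)\le\ell L$. By \eqref{tight}, some $A=A_i$ satisfies $H(A;\hat y)\ge\ell L-o(L)$.

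When $u_j\ne0$, the point $y_j$ lies on the segment from $c$ to $\hat y_j$. When $u_j=0$, both points equal $c$. Moving each index from $\hat y_j$ to $y_j$, we obtain
$$H(A;y)\ge\ell L-\sum_{j\in J}\big(R-|y_j-c|\big)|u_j|L-o(L)=\gamma L-o(L).$$
The inclusions $\CC^{N_j}\subset\CC^N$ give $A$ the format $N$. This proves the first assertion.

For the second, let $d$ be even and let each group have $r$ indices. Place the groups at the vertices of a regular simplex centered at $0$ and inscribed in the unit sphere. Then $\gamma=rd$, and by the first part the largest price is $(rd-o(1))L$. With $u_j=y_j$, every union $I$ of $d/2$ groups has $|u_I|=r\rho_d$. By Lemma \ref{cut}, a tensor of width at most $N^\rho$, with $\rho<r\rho_d$, has price at most
$$\Big(rd-\frac{(r\rho_d-\rho)^2}{2rd}\Big)L.$$
So the exponent $r\rho_d$ cannot be lowered. \qed

\end{document}
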